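# Degree correlations and finite-size scaling of the contact process on quenched networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the critical contact process on quenched scale-free networks has quasi-stationary density $(gN)^{-1/2}$ and lifetime $(N/g)^{1/2}$, with $g=\langle k^2\rangle/\langle k\rangle^2$, and that degree correlations leave these laws unchanged. We treat the problem rigorously on arbitrary fixed networks, assuming a spectral gap and degrees that are large but need not grow with $N$. For degree exponent $\gamma>3$, both laws hold up to constant factors throughout the critical window, whatever the correlations. For $2<\gamma<3$ and any cutoff up to the natural one, the exponents differ from those of heterogeneous mean-field theory by an amount that vanishes as the minimum degree grows. This error cannot be removed. We also construct disassortative networks with $2<\gamma<3$ and arbitrarily large minimum degree on which the hubs are screened and both exponents equal $1/2$.

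## I. Introduction

Heterogeneous mean-field (HMF) theory describes a network by its degrees and discards the actual wiring. The contact process (CP) is the standard test of whether this is legitimate at a critical point. In the CP an occupied vertex becomes empty at rate 1, and at rate $\lambda$ it places an offspring on a uniformly chosen neighbor, if that neighbor is empty.

The first comparisons with simulations led to conflicting scaling theories [1,2]. Work on annealed networks [3,4] then showed that the critical quasi-stationary (QS) density and lifetime should obey

$$\bar\rho\sim(gN)^{-1/2},\qquad \tau\sim(N/g)^{1/2}.\tag{1}$$

Ferreira, Ferreira, Castellano and Pastor-Satorras [5] confirmed (1) numerically on quenched configuration networks. They found it to hold on a disassortative ensemble too, and asked why correlations matter so little. Mata, Ferreira and Ferreira [6] later recovered the exponents for uncorrelated networks within a pair approximation. They also showed that the agreement with simulations improves when a size-dependent critical point is used.

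The rigorous work we know of on random networks concerns the phases away from the transition, on random regular graphs [7,8] and for related degree-dependent rates [9]. Mean-field critical behavior has been derived from a triangle condition for the CP on homogeneous graphs [10], and for percolation on finite transitive graphs [11]. Those arguments rely on all vertices being equivalent.

Here we prove finite-size scaling results for each individual network with a spectral gap and large degrees, with no symmetry, randomness or tree structure. They answer the question of Ref. [5]. Correlations are irrelevant for $\gamma>3$. For $2<\gamma<3$ their effect on the exponents is small at large minimum degree, but it can be nonzero, so (1) is false for general correlated networks.

Several tools come from earlier work. The use of eigenmeasures of the CP and its dual, and the derivative formula (3), follow Sturm and Swart [12]. The tree-graph and triangle method is due to Aizenman and Newman [13]. The entropy method is that of Dewan and Muirhead [14] and Hutchcroft [15]; see Ref. [16] for its use in a recursion over scales. The new ingredients are an $L^p$ triangle bound for inhomogeneous networks, a lower bound on the influence of each hub, and the screening construction.

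Section II defines the model and collects general inequalities. Section III states and proves the results, and Sec. IV discusses their scope.

## II. Model and methods

### A. Networks and the critical scale

We consider sequences of connected simple graphs with vertex set $V$ and $|V|=N\to\infty$. The degrees are $k_x$, with minimum $k_0$ and maximum $k_c$. Put $P(x,y)=1/k_x$ for neighbors $x,y$, and

$$\pi_x=\frac{k_x}{N\langle k\rangle},\qquad Q_t=e^{t(P-I)},\qquad \Pi(x,y)=\pi_y .$$

Norms, inner products and adjoints refer to $\pi$. A network has *gap* $\sigma\in(0,1]$ if the second largest eigenvalue of $P$ is at most $1-\sigma$. This is our only assumption on the wiring. It is typical of sparse random graphs with $k_0\ge3$ [17].

Define

$$g_q=\left(\frac{\langle k^{1+q}\rangle}{\langle k\rangle^{1+q}}\right)^{1/q}=N\|\pi\|_q,\qquad J=\big(\langle k\rangle\langle k^{-1}\rangle\big)^{1/2}=\frac{\|1/\pi\|_2}{N}.$$

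Then $g=g_1=N\sum_x\pi_x^2$ and $\pi_{\max}\le(g/N)^{1/2}$.

A sequence is *scale-free* with exponents $\gamma$ and $\omega\ge\gamma-1$ if $k_c=N^{1/\omega+o(1)}$ and, uniformly in $1\le k\le k_c/2$, there are $N^{1+o(1)}k^{1-\gamma}$ vertices of degree at least $k$. For $2<\gamma<3$ this gives $g=N^{(3-\gamma)/\omega+o(1)}$. The structural and natural cutoffs are $\omega=2$ and $\omega=\gamma-1$.

Conditioned on survival, the occupied set converges in law to the QS distribution $\mu$. Its mean size is $\bar n=N\bar\rho$. The lifetime $\tau=1/\mu(|A|=1)$ is the inverse decay rate of the survival probability, and it is nondecreasing in $\lambda$.

Finite-size scaling says that $\tau$ and $\bar n$ diverge as the inverse distance to the transition until the system size cuts them off. We say that a scale $n=n(N)\to\infty$ is *attained* if, for some $\lambda^*=\lambda^*(N)$ and $c>0$,

$$\tau\asymp N\bar\rho\asymp\frac1{\lambda^*-\lambda+1/n}\qquad\text{for }\lambda^*-c\le\lambda\le\lambda^*.\tag{2}$$

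Here $\asymp$ means equality up to factors bounded independently of $N$. The *critical scale* is the largest attained order of magnitude. If it is $N^{\hat\alpha}$, then $\tau\sim N^{\hat\alpha}$ and $\bar\rho\sim N^{-\hat\nu}$ at $\lambda^*$, with $\hat\nu=1-\hat\alpha$. The prediction (1) is that the critical scale is $n_{\rm HMF}=(N/g)^{1/2}$.

**Remark.** Suppose $n_0$ is attained at $\lambda_N$, and $n\gg n_0$ is attained at $\lambda^*$. Monotonicity of $\tau$ and (2) force $0\le\lambda^*-\lambda_N=O(1/n_0)$. An upper bound on $N\bar\rho$ in that window therefore bounds every attained scale.

### B. Duality

Rescale time so that $x$ infects $y$ at rate $P(x,y)$ and recovers at rate $\delta=1/\lambda$. We also allow vertex-dependent rates $\delta_x$. Write $\xi_t^A$ for the process started from $A$, built from the usual Poisson arrows and recovery marks [18]. The dual process follows the arrows backward.

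The two processes have the same decay rate $\theta$, and $\tau=1/(\lambda\theta)$ for uniform rates. Let $\mu^\dagger$ be the dual QS distribution, and take $A\sim\mu$ and $B\sim\mu^\dagger$ independent. Put

$$m(x)=\mu(x\in A),\quad a(x)=\mu^\dagger(x\in B),\quad \bar a=\sum_x\pi_xa(x),\quad f=\frac{m}{\bar n\pi},\quad \psi=\frac a{\bar a}.$$

For $u\neq v$, let $m(u,v)$ and $a(u,v)$ be the corresponding pair probabilities.

By duality, $h(A)=\mu^\dagger(A\cap B\ne\emptyset)$ satisfies $\mathbb E\,h(\xi_t^A)=e^{-\theta t}h(A)$. First-order perturbation of this simple eigenvalue gives

$$\frac{\partial\theta}{\partial\delta_v}=\kappa_v:=\frac{\mathbb P(A\cap B=\{v\})}{Z},\qquad Z=\mathbb P(A\cap B\ne\emptyset).\tag{3}$$

In particular $\kappa:=\sum_v\kappa_v\le1$.

Let $K_t(x,y)=\mathbb P(y\in\xi^x_t)$. Additivity of the CP and comparison with branching random walk give, entrywise,

$$K_{s+t}\le K_sK_t,\qquad K_t\le e^{(1-\min\delta)t}Q_t,\qquad \psi\le e^{\theta t}K_t\psi,\qquad f\le e^{\theta t}K_t^*f.\tag{4}$$

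### C. Three inequalities

*Tree-graph bound.* Infection paths from $o$ to distinct vertices $u,v$ separate for the last time at an arrow. The BK inequality [19] bounds the probability of two disjoint connections by the product of their probabilities. Summing over that arrow gives

$$\mathbb P(u,v\in\xi^o_t)\le\int_0^t\sum_xK_{t-s}(o,x)F_s(x;u,v)\,ds,\tag{5}$$

where $F_s(x;u,v)=K_s(x,u)(PK_s)(x,v)+(u\leftrightarrow v)$.

Divide by the survival probability and let $t\to\infty$. Dominated convergence applies because $K_s=O(e^{-\theta s})$ on a fixed graph. Doing the same for the dual, we get

$$m(u,v)\le\int_0^\infty e^{\theta s}\sum_xm(x)F_s(x;u,v)\,ds,\qquad a(u,v)\le\int_0^\infty e^{\theta r}\sum_ya(y)F^\dagger_r(y;u,v)\,dr,\tag{6}$$

with $F_r^\dagger(y;u,v)=K_r(u,y)(K_rP)(v,y)+(u\leftrightarrow v)$.

*Entropy bound.* Let primes refer to the rates $\delta'=\delta+b1_H$, where $b\ge0$, $H\subset V$ and $\min\delta\ge1/2$. The relative entropy $\mathcal H$ of the primed path law with respect to the unprimed one satisfies

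$$\mathcal H=\mathbb E'\!\int\sum_{x\in\xi_s}\Big(\delta_x'\ln\frac{\delta_x'}{\delta_x}-\delta_x'+\delta_x\Big)ds\le b^2\,\mathbb E'\!\int|\xi_s\cap H|\,ds.$$

The squared Hellinger distance is at most $\mathcal H$, so $\mathbb P(E)\le2\mathbb P'(E)+2\mathcal H$ for every event $E$. Apply this to survival of the process and of its dual. With $S_t(x)=\mathbb P(\xi^x_t\neq\emptyset)$ and $W_t(y)=\mathbb P(y\in\xi_t^V)/\pi_y$, we obtain

$$S_t\le2S_t'+2b^2\!\int_0^\infty\! K'_s1_H\,ds,\qquad W_t\le2W_t'+2b^2\!\int_0^\infty\! K_s'^{\,*}(1_H/\pi)\,ds.\tag{7}$$

*A lone survivor.* The CP *confined* to a piecewise constant family of sets $U_s$ is the CP in which any particle outside $U_s$ at time $s$ is removed.

**Lemma 1.** Let $0<\beta\le1/2$ and $1-\beta/4\le\delta_x\le1+\beta$. Suppose all vertices in the sets $U_s$ have degree at least $4/\beta^2$. Put $\beta_t=\max\{\beta,2/(2+t)\}$ and $z_t=1-\beta_t$. For $T>0$, let $X$ be the walk with kernel $P$ and jump rate $z_{T-s}$ at time $s$. Then the confined process satisfies

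$$\mathbb P(\xi_T^x=\{v\})\ge(1+T)^{-6}e^{-3\beta T}\,\mathbb P_x(X_T=v,\ X_s\in U_s\text{ for all }s\le T).$$

*Proof.* Let $\phi\ge0$ vanish off the allowed set, and write $\phi(A)=\sum_{x\in A}\phi(x)$ and $n=|A|$. Apply the generator $\mathcal L$ to $\Psi(A)=\phi(A)z^{n-1}$. Recoveries contribute at least

$$(1-\beta/4)(n-1)(1-z)z^{n-2}\phi(A)-(1+\beta)z^{n-1}\phi(A).$$

An occupied vertex receives infection attempts at rate at most $(n-1)\beta^2/4$. Births therefore contribute at least

$$z^n\big[(P\phi)(A)-\tfrac14(n-1)\beta^2\phi(A)\big]-n(1-z)z^{n-1}\phi(A).$$

Taking $z=z_t$ and using $\beta_t\ge\beta$, we find

$$\mathcal L\Psi(A)\ge z^{n-1}\big[z(P-I)\phi-3\beta_t\phi\big](A)+\tfrac12\beta_t^2(n-1)z^{n-2}\phi(A).$$

Let $\phi_t$ solve $\partial_t\phi_t=z_t(P-I)\phi_t-3\beta_t\phi_t$ on $U_{T-t}$ and vanish outside it, with $\phi_0=1_{\{v\}}$. Since $\dot z_t\le\beta_t^2/2$, we have $\partial_t\Psi_t\le\mathcal L\Psi_t$. Removing forbidden particles only lowers the power of $z$. Hence $\Psi_{T-s}(\xi_s)$ is a submartingale.

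As $z_0=0$, its final value is the indicator of $\xi_T=\{v\}$. Its initial value $\phi_T(x)$ is given by the Feynman–Kac formula, and $\int_0^T\beta_t\,dt\le\beta T+2\ln(1+T)$. ∎

## III. Results

All statements hold for sufficiently large $N$.

**Theorem 1 (general networks).** Fix $\sigma$, $q\in(1,2]$ and $\zeta>0$. There are constants $k_*,c,C>0$ with the following property. On every network with gap $\sigma$, $\langle k\rangle\ge k_*$ and $g\le N^{1-\zeta}$, the scale $n_0=c(N/g_q)^{1/2}$ is attained at some $\lambda_N$. Moreover, for $\lambda=\lambda_N+\Delta/n_0$ with $0\le\Delta\le cn_0$,

$$\frac{c\,n_0}{1+\Delta^2}\le N\bar\rho\le C(1+\Delta^2)\frac{JN}{n_0}.\tag{8}$$

**Theorem 2 (correlations are irrelevant for $\gamma>3$).** If in addition $g_q$ and $J$ are bounded, the critical scale is $N^{1/2}$. For every fixed real $\Delta$, at $\lambda=\lambda_N+\Delta N^{-1/2}$,

$$\bar\rho\asymp N^{-1/2},\qquad\tau\asymp N^{1/2}.$$

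This covers power-law degrees with $\gamma>3$, by taking $q<\gamma-2$, and all regular expanders of large degree.

**Theorem 3 (correlations have a small effect for $2<\gamma<3$).** Fix $\sigma$, $\gamma\in(2,3)$, $\omega\ge\gamma-1$ and $\epsilon>0$. There is $k_*$ such that every scale-free sequence with gap $\sigma$ and $k_0\ge k_*$ has these properties:

- A scale $n_0\ge N^{-\epsilon}n_{\rm HMF}$ is attained at some $\lambda_N$.
- No scale larger than $N^\epsilon n_{\rm HMF}$ is attained.
- $N^{-\epsilon}\le\bar\rho\,(gN)^{1/2}\le N^\epsilon$ whenever $|\lambda-\lambda_N|=O(1/n_0)$.

Thus $\hat\nu$ and $\hat\alpha$ lie within $\epsilon$ of the HMF values $\frac12\pm\frac{3-\gamma}{2\omega}$. They equal these values if $k_0\to\infty$, however slowly.

**Theorem 4 (the effect is real).** Fix $\gamma\in(2,3)$, $\omega\ge\gamma-1$ and an integer $d\ge1$. There are scale-free sequences with bounded mean degree and $k_0=2d$, in which every neighbor of a hub has degree $k_0$, of each of the following kinds.

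(a) The gap is at least $c(\gamma)/d^2$, and the conclusions of Theorem 2 hold. Thus $\hat\nu=\hat\alpha=1/2$, although $g$ diverges as a power of $N$.

(b) The gap is at least an absolute constant, and a scale $N^cn_{\rm HMF}$ is attained for some $c>0$.

### A. Determination of the critical point

Put $p=3q/(q-1)\ge6$ and $p'=p/(p-1)$. By the Riesz–Thorin theorem there is $t_0=t_0(\sigma,q)$ such that $Q_{t_0}-\Pi$ has norm at most $1/20$ on every space between $L^{p'}$ and $L^p$.

Take $T=C_0\ln N$ with $C_0=C_0(\sigma,q)$ large. Since $\pi_x\ge N^{-2}$,

$$\tfrac12\pi_y\le Q_t(x,y)\le2\pi_y\qquad(t\ge T/8).\tag{9}$$

We choose a small $\eta>0$, then $k_*$ large, then $N$ large. Rates are *admissible* if $|\delta_x-1|\le\eta$ for all $x$. In this subsection constants $C$ depend only on $\sigma$ and $q$. The symbol $\Lambda$ denotes a factor at most $N^{C\eta}$, which may change from line to line.

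**Lemma 2.** For admissible rates, $\theta\le5\eta/4$. Each function $\phi\in\{f,\psi\}$ satisfies $\|\phi\|_p\le2$, $\|\phi-1\|_2^2\le C\eta$ and $\phi\le\Lambda$.

*Proof.* Take $\delta\equiv1$, $\beta=\eta/24$ and $U=\{x:k_x\ge4/\beta^2\}$. Then $\pi(U^c)\le4/(\beta^2\langle k\rangle)$. By Jensen's inequality for the spectral measure, a rate-one walk started from $\pi(\cdot\mid U)$ stays in $U$ up to time $t$ with probability at least $e^{-t\pi(U^c)/\pi(U)}$.

Lemma 1, with its time horizon tending to infinity, gives

$$\theta(\delta\equiv1)\le3\beta+\pi(U^c)/\pi(U)\le\eta/4.\tag{10}$$

The bound on $\theta$ now follows from (3).

By (4), $\phi\le e^{3\eta t}Q_t\phi$, and $\phi$ has mean one. Taking $t=t_0$ gives $\|\phi\|_p\le e^{3\eta t_0}(1+\|\phi\|_p/20)$. Taking $t=1$ gives $1+\|\phi-1\|_2^2\le e^{6\eta}(1+e^{-2\sigma}\|\phi-1\|_2^2)$. Taking $t=T$ and using (9) gives the pointwise bound. ∎

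The heterogeneity enters through

$$g_*=\sup_{\text{admissible }\delta}N\|\pi\psi\|_{p/(p-2)}\le2g_q ,$$

where the inequality is Hölder's. Write

$$\vartheta=3\theta/4,\qquad \chi_t=\langle1,K_t1\rangle,\qquad M=\sup_{t\ge0}e^{\vartheta t}\chi_t.$$

For a kernel $X$, let $[X]$ be the $L^p(\pi\otimes\pi)$ norm of $X(x,y)/\pi_y$.

**Lemma 3.** Suppose $M\le3$. Then $K_t$ has operator norm at most $Ce^{-\vartheta t}$ on every space between $L^{p'}$ and $L^p$. For $t\ge T$, also $[K_t]\le Ce^{-\vartheta t}$. Pointwise,

$$K_t1,\ K_t^*1\le\Lambda e^{-\vartheta t}\quad(t\ge0),\qquad K_t\le\Lambda e^{-\vartheta t}\Pi\quad(t\ge T).\tag{11}$$

*Proof.* Let $\|\cdot\|$ be any of these operator norms, or $[\cdot]$. Multiplying a kernel on either side multiplies $[\cdot]$ by at most the $L^p$ or $L^{p'}$ operator norm of the factor. With $Q=Q_{t_0}$,

$$QK_tQ=\chi_t\Pi+(Q-\Pi)K_tQ+\Pi K_t(Q-\Pi),$$

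so $\|QK_tQ\|\le\chi_t+\|K_t\|/10$.

By (4), $K_{t+2t_0}\le e^{2\eta t_0}QK_tQ$. Hence $y_t=e^{\vartheta t}\|K_t\|$ obeys $y_{t+2t_0}\le6+y_t/5$. For $t\le2t_0$ we have $y_t\le2$ for the operator norms and $y_t\le2N^2$ for $[\cdot]$. Iteration gives the norm bounds.

Finally, (11) follows from (4) and $K_T\le\Lambda\Pi$. ∎

We also need a bubble estimate. Let $U_i=P^{j_i}Q_{t_i}$ with $j_1+j_2=2$. For $\phi,\phi'\ge0$,

$$\sum_{x,y}\pi_x\phi(x)\phi'(y)U_1(x,y)U_2(x,y)\le\|\phi\|_4\|\phi'\|_4\Big(\frac gN+\frac{e^{-\sigma(t_1+t_2)}}{\langle k\rangle}\Big)^{1/2}.\tag{12}$$

To prove it, apply Cauchy–Schwarz under the probability measure $\pi_xU_1(x,y)$, whose two marginals are $\pi$, and use $U_2^2\le U_2$. By reversibility the remaining sum is $\sum_y\pi_y(P^2Q_{t_1+t_2})(y,y)$. The spectral theorem gives $(P^2Q_t)(y,y)\le\pi_y+e^{-\sigma t}P^2(y,y)$, and $\sum_y\pi_yP^2(y,y)=1/\langle k\rangle$.

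**Lemma 4 (triangle bound).** Suppose $M\le3$, and let $\phi_s\ge0$ satisfy $\|\phi_s\|_p\le1$. Then

$$\int_0^\infty e^{\theta s}\sum_x\pi_x\phi_s(x)\sum_{u\ne v}F_s(x;u,v)\,a(u,v)\,ds\le\bar a\,\nabla,$$

where

$$\nabla=C\langle k\rangle^{-1/2}+\Lambda(g/N)^{1/2}+\frac{Cg_*}{N\theta^2}.$$

*Proof.* Insert (6) and write $X=K_sK_r$. The left side is at most

$$2\bar a\iint e^{\theta(s+r)}\sum_{x,y}\pi_x\phi_s(x)\psi(y)\big[X(x,y)(PXP)(x,y)+(XP)(x,y)(PX)(x,y)\big]\,ds\,dr.$$

For $s+r\le2T$, use $X\le e^{\eta(s+r)}Q_{s+r}$ and (12). This gives the first two terms of $\nabla$.

For $s+r>2T$, one of the two times exceeds $T$. By Lemma 3, each of $X,PX,XP,PXP$ then has $[\cdot]$-norm at most $Ce^{-\vartheta(s+r)}$. Hölder's inequality on $\pi\otimes\pi$ bounds the sum over $x,y$ by

$$C\|\phi_s\|_{p/(p-2)}\|\pi\psi\|_{p/(p-2)}\,e^{-2\vartheta(s+r)}.$$

Since $2\vartheta-\theta=\theta/2$, integration gives the last term. ∎

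Let $G$ be any number with $g_*\le G\le2g_q$, and set $n_0=c_1(N/G)^{1/2}$ with $c_1$ small. Theorem 1 is the case $G=2g_q$. We have $n_0\to\infty$ because $g_q/N\le\pi_{\max}\le N^{-\zeta/2}$.

**Proposition 5.** For admissible rates with $\theta\ge1/n_0$,

$$M\le2,\qquad\kappa\ge\tfrac12,\qquad Z\le2\bar n\bar a,\qquad\sum_{u\ne v}m(u,v)\le\frac{C\bar n}\theta .$$

*Proof.* Our choice of constants makes $\nabla$ as small as we wish when $\theta\ge1/n_0$.

Suppose first that $M\le3$. Start the process from one $\pi$-distributed vertex and put $n=|\xi_t\cap B|$. Then

$$\bar ae^{-\theta t}=\mathbb P(n\ge1)\ge\mathbb En-\mathbb En(n-1).$$

By Lemmas 2 and 3,

$$\mathbb En=\bar a\langle1,K_t\psi\rangle\ge\bar a\big(\chi_t-C\eta^{1/2}e^{-\vartheta t}\big).$$

Also $\|K^*_{t-s}1\|_p\le Ce^{-\vartheta t}e^{\theta s}$, so (5) and Lemma 4 give $\mathbb En(n-1)\le C\bar a\nabla e^{-\vartheta t}$. Hence $M\le1+C\eta^{1/2}+C\nabla\le2$.

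At $\delta\equiv1+\eta$ we have $\chi_t\le e^{-\eta t}$ and $\vartheta<\eta$, so $M=1$. Move linearly from there to the given rates. Along the path $\theta$ decreases, so it stays at least $1/n_0$. The quantity $M$ is continuous, since $\chi_t\le Ne^{-\theta t}/\min a$ restricts the supremum to a locally bounded time interval. As $M$ cannot take values in $(2,3]$, it stays at most 2.

Now put $n=|A\cap B|$. Then $\mathbb En=\bar n\bar a\langle f,\psi\rangle=\bar n\bar a(1+O(\eta))$, while (6) and Lemma 4 give $\mathbb En(n-1)\le2\bar n\bar a\nabla$. The bounds on $Z$ and $\kappa$ follow from $Z\le\mathbb En$ and $\mathbb P(n=1)\ge\mathbb En-\mathbb En(n-1)$.

Lastly, (6) and Lemma 3 give

$$\sum_{u\neq v}m(u,v)\le2\bar n\int_0^\infty e^{\theta s}\|f\|_2\|K_s1\|_4^2\,ds\le C\bar n/\theta.\qquad∎$$

For uniform rates, $d\theta/d\delta=\kappa\in[1/2,1]$ as long as $\theta\ge1/n_0$. Together with (10) and $\theta\ge\delta-1$, this gives a unique $\delta_N\in[1-\eta/2,\,1+1/n_0]$ with $\theta(\delta_N)=1/n_0$. It also gives

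$$\theta\asymp\delta-\delta_N+1/n_0\qquad(\delta_N\le\delta\le1+\eta).\tag{13}$$

We define $\lambda_N=1/\delta_N$.

### B. Critical exponents

Constants in this subsection may also depend on $\eta$.

**Lemma 6.** For uniform $\delta\in[\delta_N,1+\eta]$,

$$\|S_{1/\theta}\|_2\le C\theta,\qquad\|W_{1/\theta}\|_2\le CJN\theta.$$

*Proof.* Let $\Phi(\delta)=\|S_{1/\theta}\|_2/\theta$, and let $R$ be a large constant. If $\theta\ge\eta/R$, then $\Phi\le R/\eta$.

Otherwise choose an admissible uniform $\delta'=\delta+b$ with $\theta'=R\theta$. By the slope bound, $b\le2R\theta$. Use (7) with $H=V$, the inequality $S'_{s+t}\le K'_sS'_t$, and Lemma 3. They give

$$\Phi(\delta)\le CRe^{-3(R-1)/4}\Phi(\delta')+CR.$$

Fix $R$ so that the first coefficient is at most $1/2$, and iterate.

The argument for $W/(JN)$ is identical, using $W'_{s+t}\le K_s'^{\,*}W'_t$ and $W\le1/\pi$. ∎

*Proof of Theorem 1.* Start the process from $\mu$. Its survival probability is $e^{-\theta t}$ and its mean size is $\bar ne^{-\theta t}$. Additivity and monotonicity therefore give

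$$\frac{e^{-\theta t}}{\langle f,S_t\rangle}\le\bar n\le e^{\theta t}\|W_t\|_1.\tag{14}$$

For $\delta\ge\delta_N$, taking $t=1/\theta$ gives $\bar n\ge c/\theta$. Proposition 5 gives $\bar n^2\le\bar n+C\bar n/\theta$. Hence $\bar n\asymp1/\theta\asymp\tau$, and (13) proves (2).

For admissible $\delta=\delta_N-\Delta/n_0$ with $\Delta\ge0$, apply (7) with $\delta'=\delta_N$. We obtain

$$\|S_{n_0}\|_2\le\frac{C(1+\Delta^2)}{n_0},\qquad\|W_{n_0}\|_2\le\frac{C(1+\Delta^2)JN}{n_0}.\tag{15}$$

Since $\theta\le1/n_0$, Eq. (14) at $t=n_0$ gives (8). Passing from $\delta$ to $\lambda$ changes $\Delta$ only by a bounded factor. ∎

*Proof of Theorem 2.* Now $n_0\asymp N^{1/2}$. Theorem 1, the Remark and monotonicity give everything except the upper bound on $\tau$ for $\Delta>0$.

Start from $V$ with $\delta=\delta_N-\Delta/n_0$. Let $\mathbb P'$ be the law in which the recovery rate switches to $\delta_N$ at time $n_0$. Let $E$ be extinction by time $(1+R)n_0$. By (15) and Lemmas 3 and 6,

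$$\mathbb P'(E^c)\le\langle W_{n_0},S'_{Rn_0}\rangle\le C(1+\Delta^2)e^{-3R/4}\le\tfrac12$$

for a suitable $R=R(\Delta)$. The relative entropy satisfies

$$\mathcal H\le(\Delta/n_0)^2\int_0^\infty\langle W_{n_0},K_s'1\rangle\,ds\le C\Delta^2(1+\Delta^2).$$

The inequality $\mathbb P'(E)\ln[1/\mathbb P(E)]\le\mathcal H+\ln2$ now gives $\mathbb P(E)\ge c(\Delta)>0$. Extinction from $\mu$ is at least as likely as extinction from $V$. Hence $\theta(1+R)n_0\ge c(\Delta)$. ∎

### C. Structural and natural cutoffs

For $\gamma<3$ the upper bound in (8) is too weak. To improve it we show that every hub has nearly the influence that HMF theory assigns to it.

**Lemma 7.** Given $\epsilon_1>0$, take $\eta$ sufficiently small and suppose $k_0\ge1/(4\eta^2)$. For admissible rates with $\theta\ge\max\{1/n_0,\,N^{\epsilon_1}/n_{\rm HMF}\}$,

$$\kappa_v\ge N^{-\epsilon_1}\pi_v\quad\text{for all }v.$$

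*Proof.* Put $Y=(g/N)^{1/2}/\theta\le N^{-\epsilon_1}$. Run the process from $A\sim\mu$ up to time $T$, independently of $B\sim\mu^\dagger$. For $x\in A$, let $\xi'=\xi^{A\setminus\{x\}}$ and $\xi''=\xi^A\setminus\xi'$. The transitions of $\xi'$ use only arrows and marks at its own occupied vertices. So, given $A$ and the trajectory of $\xi'$, the process $\xi''$ is a CP from $x$ confined to the complement of $\xi'$.

The events

$$E_x=\{x\in A,\ \xi''_T=\{v\},\ v\in B,\ \xi'_T\cap B=\emptyset\}$$

are disjoint, since on $E_x$ the vertex $x$ is the only ancestor of $v$. Each implies $\xi^A_T\cap B=\{v\}$. Therefore

$$Z\kappa_v\ge a(v)\sum_x\mathbb P(x\in A,\ \xi_T''=\{v\})-\mathcal E,\tag{16}$$

where $\mathcal E=\sum_x\mathbb P(x\in A,\ \xi''_T=\{v\},\ v\in B,\ \xi'_T\cap B\ne\emptyset)$.

*The main term.* Apply Lemma 1 with $\beta=4\eta$. Without confinement, it and (9) give

$$a(v)\ge\sum_y\mathbb P(\xi_T^v=\{y\})\,a(y)\ge\bar a/\Lambda.$$

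With confinement, we need the probability that the walk $X$, which is independent of $\xi'$, ends at $v$ and avoids $\xi'$. Ignoring avoidance, $\sum_xm(x)\mathbb P_x(X_T=v)\ge\bar n\pi_v/2$.

A first meeting occurs when $X$ jumps onto $\xi'$, or when $\xi'$ infects the position of $X$. Put $\tilde s=\int_0^sz_{T-t}\,dt$. The weight lost to meetings is at most

$$\sum_{x\ne x'}m(x,x')\int_0^T e^{\eta s}\sum_y\big[(Q_{\tilde s}P)(x,y)Q_s(x',y)+Q_{\tilde s}(x,y)(Q_sP)(x',y)\big]Q_{\tilde T-\tilde s}(y,v)\,ds.$$

For $s\ge T/2$, the factors starting at $x'$ are at most $2\pi_{\max}$. By (9) and Proposition 5, this range contributes at most $\Lambda\pi_v\bar nY$.

For $s\le T/2$, the last factor is at most $2\pi_v$. Insert (6) for $m(x,x')$, calling its time variable $r$.

- For $r\le T$, the bound $K_r\le e^{\eta r}Q_r$ produces four sums of the form (12), with $\phi=f$, $\phi'=1$ and $t_1+t_2\ge2r+s$. They contribute at most $\pi_v\bar n\,[C\langle k\rangle^{-1/2}+\Lambda(g/N)^{1/2}]$.
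- For $r\ge T$, Eq. (11) bounds the corresponding part of $m(x,x')$ by $\Lambda\bar n\pi_x\pi_{x'}/\theta$. This contributes at most $\Lambda\pi_v\bar n\,g/(N\theta)$.

The total loss is at most $\pi_v\bar n(C\langle k\rangle^{-1/2}+\Lambda Y)\le\pi_v\bar n/4$. The first term of (16) is therefore at least $\pi_v\bar n\bar a/\Lambda$.

*The error term.* Given $\xi'$, the probability that $v\in\xi''_T$ is at most $K_T(x,v)\le\Lambda\pi_v$, and it is zero if $v\in\xi_T'$. A union bound over the points of $\xi_T'$ gives

$$\mathcal E\le\Lambda\pi_v\sum_{x\neq x'}m(x,x')\sum_{u\ne v}\pi_u\,a(u,v).$$

By (6), (11) and $\psi\le\Lambda$,

$$\sum_{u\ne v}\pi_u\,a(u,v)\le\Lambda\bar a\int_0^\infty e^{(\theta-\vartheta)r}\sum_y\pi_y(K_r+K_rP)(v,y)\,dr\le\Lambda\bar a\Big(\pi_{\max}+\frac g{N\theta}\Big).$$

The two terms come from $r\le T$ and $r\ge T$. Thus $\mathcal E\le\Lambda\pi_v\bar n\bar a\,Y$, which is negligible when $\eta$ is small compared with $\epsilon_1$. Dividing (16) by $Z\le2\bar n\bar a$ finishes the proof. ∎

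*Proof of Theorem 3.* Fix a small $\epsilon_1>0$. Since $g\le g_q\le gN^{1-1/q}$, we can choose $q$ so that

$$N^{-\epsilon_1}n_{\rm HMF}\le n_0\le n_{\rm HMF}.$$

Theorem 1 gives the attained scale, the lower bound on the density, and the upper bound for $\lambda\le\lambda_N$. It remains to bound $\bar n$ above for uniform $\delta\in[\delta_N-\theta_2,\delta_N]$, where

$$\theta_1=N^{\epsilon_1}/n_{\rm HMF},\qquad\theta_2=N^{\epsilon_1}\theta_1\gg1/n_0 .$$

Let $H$ be the set of vertices of degree at least $k_H=k_cN^{-\epsilon_2}$, with $\epsilon_2=4\epsilon_1/(\gamma-2)$. The degree assumptions give $|H|=N^{1+o(1)}k_H^{1-\gamma}$ and $\pi(H)=N^{o(1)}k_H^{2-\gamma}$. Using $\omega\ge\gamma-1$, we get

$$\pi(H)\ge\frac{N^{4\epsilon_1-o(1)}}{n_{\rm HMF}},\qquad\frac{|H|}{\pi(H)^2}\le N^{\epsilon_2+o(1)}n_{\rm HMF}^2.$$

Set $b=3N^{\epsilon_1}\theta_2/\pi(H)$. This tends to zero, so all the rates below are admissible.

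Let $\delta_1$ be the uniform rate with decay rate $\theta_1$. Then $\delta_1-\delta\le2\theta_2$. Integrating Lemma 7 gives $\theta(\delta_1+b1_H)\ge3\theta_2$. Since $\kappa\le1$, the rates $\delta'=\delta+b1_H$ have $\theta'\ge\theta_2$.

Apply (7) and (11) at $t=1/\theta_1$:

$$\|W_t\|_1\le\Lambda Ne^{-3N^{\epsilon_1}/4}+\frac{\Lambda b^2|H|}{\theta_2}\le N^{O(\epsilon_1)}n_{\rm HMF}.$$

As $\theta t\le1$, Eq. (14) gives $\bar n\le N^{O(\epsilon_1)}n_{\rm HMF}$. Take $\epsilon_1$ small compared with $\epsilon$, and apply the Remark. ∎

### D. Screening of the hubs

We now prove Theorem 4 by building networks with $g_*\ll g$.

*Construction.* Take a $k_b$-regular graph $\Gamma$ on $N_0$ vertices with gap $1/2$. Such graphs exist for every large $k_b$ and all large even $N_0$ [20]. For $1\le i\le c_0N_0$, put

$$D_i=\Big\lceil\min\{(N_0/i)^{1/(\gamma-1)},\,N_0^{1/\omega}\}\Big\rceil,\qquad j_i=\Big\lceil\tfrac{\gamma-2}2\log_2D_i\Big\rceil .$$

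Build a tree whose root, the $i$th hub, has $D_i$ children, each heading a complete binary tree of depth $j_i$. Subdivide every edge into $L\ge2$ edges. This tree has $O(LD_i^{\gamma/2})$ vertices. Since $\gamma/2<\gamma-1$, we can choose $c_0=c_0(\gamma,L)<1$ so that all the trees together have at most $N_0$ vertices.

Identify their leaves with distinct vertices of $\Gamma$. Finally, replace every vertex by $d$ copies and every edge by a complete bipartite graph.

The resulting sequence is scale-free with exponents $\gamma,\omega$. It has $k_0=2d$ and a bounded mean degree of at least $dk_b/2$. All neighbors of hubs have degree $2d$.

*The gap.* The last step adds only zero eigenvalues to $P$, so we may take $d=1$. From each non-leaf tree vertex $x$, send a flow $k_x$ toward the leaves, splitting equally at each branching. A geometric sum shows that each edge carries at most $7L$, and each leaf receives at most $7L$.

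Let $\phi$ be the indicator of a set $U$, and let $\phi_0$ be its majority value on $\Gamma$. The triangle inequality along the flow gives

$$\sum_{x\notin\Gamma}k_x|\phi(x)-\phi_0|\le7L\Big(|\partial U|+\sum_{x\in\Gamma}|\phi(x)-\phi_0|\Big),$$

where $\partial U$ is the edge boundary. The gap of $\Gamma$ gives $k_b\sum_{x\in\Gamma}|\phi(x)-\phi_0|\le4|\partial U|$. The conductance is therefore at least $c/L$. Cheeger's inequality [21] gives $\sigma\ge c/L^2$, uniformly in $k_b$ and $d$.

We can thus choose $L$, then $q$, then $\eta\le1/(100d)$, and last $k_b$ so large that Sec. III A applies.

*Screening.* Test the QS equation of the dual against the indicators of $x\in B$ and of $x,y\in B$. This gives

$$(\delta_x-\theta)\,a(x)=\sum_yP(x,y)\,[a(y)-a(x,y)],$$

$$(\delta_x+\delta_y-\theta)\,a(x,y)\ge P(x,y)\,[a(y)-a(x,y)].$$

The second relation implies $a(x,y)\ge P(x,y)a(y)/4$. The first then yields

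$$(1-3\eta)\,\psi(x)\le\Big(1-\frac1{4k_x}\Big)(P\psi)(x).\tag{17}$$

Put $\varrho=1-1/(24d)$. Interior tree vertices have degree at most $3d$, so $\psi\le\varrho P\psi$ there. At hubs, $\varrho\psi<P\psi$.

Fix a tree with parameters $D,j$. Let $\psi_l$ be the average of $\psi$ over all copies of its vertices at depth $l$, for $0\le l\le\ell=L(j+1)$. The average of $P\psi$ over an interior level is a convex combination of $\psi_{l-1}$ and $\psi_{l+1}$. Hence

$$\varrho\psi_0<\psi_1,\qquad\psi_l\le\varrho\max\{\psi_{l-1},\psi_{l+1}\}\quad(0<l<\ell).$$

Induction gives $\psi_l\le\varrho\psi_{l+1}$ for $0<l<\ell$, and so

$$\psi_0\le\varrho^{Lj}\psi_\ell\le D^{-s}\psi_\ell,\qquad s=\frac{L(\gamma-2)}{48d}.\tag{18}$$

In the rest of the proof $r=p/(p-2)$, and constants may depend on $d$ and $k_b$.

*Proof of (a).* Take $L=\lceil48d/(\gamma-2)\rceil$, so that $s\ge1$, and take $q=2$. By (18), each copy $v$ of a hub satisfies $N\pi_v\psi(v)\le C\psi_\ell$. Its tree has at least $D$ leaves, so Jensen's inequality gives

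$$\sum_{v\text{ hub}}\pi_v\big(N\pi_v\psi(v)\big)^r\le\frac CN\sum_{x\text{ leaf}}\psi(x)^r\le C\|\psi\|_r^r\le C.$$

All other vertices have bounded degree and also contribute at most $C\|\psi\|_r^r$. Thus $g_*$ is bounded. We may take $G$ constant in Sec. III A. Since $J$ is bounded too, the proof of Theorem 2 applies unchanged.

*Proof of (b).* Take $L=2$. From (18) and $\psi\le\Lambda$ we get $\psi(x)\le\Lambda k_x^{-s}$ at every vertex. Therefore

$$g_*\le\Lambda\,\langle k^{1+r-sr}\rangle^{1/r}\le\Lambda\big(1+k_c^{\,1-s-(\gamma-2)/r}\big).$$

As $q\downarrow1$, the last exponent tends to $3-\gamma-s$. Choosing $q$ close to 1 and then $\eta$ small gives $g_*\le gN^{-3c}$ for some $c>0$. The proof of Theorem 1 with $G=gN^{-3c}$ shows that a scale larger than $N^cn_{\rm HMF}$ is attained. ∎

## IV. Conclusions

The results explain why degree correlations played so small a role in the simulations of Ref. [5], at least in the regime of large degrees. Dynamical correlations change the weight of a lineage only slightly at each step. The spectral gap makes the lineage forget its position in $O(\ln N)$ steps. The weight of a hub can therefore differ from its HMF value only by a small power of $N$.

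For $\gamma>3$ the hubs do not control the transition, and (1) holds up to constants. For $2<\gamma<3$ they do, and that small power can enter the exponents. Theorem 4 shows that it does on some networks, and that screening can remove the anomalous scaling altogether. The exponents are thus not determined by $\gamma$ and $\omega$ alone.

Three limitations remain:

- The degree thresholds are not optimized, and we do not claim that they reach the value $k_0=6$ simulated in Ref. [5].
- The spectral gap is a hypothesis. We have not verified it for the particular sampling algorithms used there.
- The transition is located from the subcritical side, through (2). We do not prove exponential growth of the lifetime above the critical window.
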